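# SPLITTING THE SIMPLEX AND THE WIDTH OF ReLU NETWORKS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\mathrm{MAX}_n$ be the maximum of $n$ real numbers, that is, the support function of the base polytope of the uniform matroid of rank one. A ReLU network with two hidden layers can compute $\mathrm{MAX}_n$ exactly, and it is an open problem whether it can do so with polynomial size. We prove that it cannot when each neuron of the second layer has at most $n^{2-\delta}$ inputs: this layer then needs $n^{\Omega(\delta^2\log n)}$ neurons. The weights are arbitrary real numbers and the first layer may have any size. We also show that a decomposition of the simplex into convex hulls of two parallelotopes has $n^{\Omega(\log n)}$ pieces. The problem for unbounded fan-in remains open.

## 1. INTRODUCTION

Let $\sigma(t)=\max(t,0)$. A *one-layer function* on $\mathbb R^n$ is a function
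$$f=a_0+\sum_{i=1}^{\varphi}w_i\,\sigma(a_i),$$
where the $a_i$ are affine functions and the $w_i$ are real numbers. We call $a_1,\dots,a_\varphi$ the *inputs* of $f$. A *network with two hidden layers* is an expression
$$f_0+\sum_{j=1}^{K}c_j\,\sigma(f_j), \tag{1}$$
where $f_0,\dots,f_K$ are one-layer functions and $c_j\in\mathbb R$. Its *width* is $K$, and its *fan-in* is the largest number of inputs among $f_1,\dots,f_K$. Nothing is required of $f_0$, and the size of the first layer is not counted.

The function $\mathrm{MAX}_n(x)=\max(x_1,\dots,x_n)$ is the support function of the simplex $\Delta_n=\mathrm{conv}\{e_1,\dots,e_n\}$. It is the standard test case for exact computation by ReLU networks, because every continuous piecewise linear function is a signed sum of maxima of affine functions [15]. Hertrich, Basu, Di Summa and Skutella [10] conjectured that $\mathrm{MAX}_n$ needs $\lceil\log_2 n\rceil$ hidden layers. Lower bounds on the depth were proved for integer weights [8], for $N$-ary fractions [1] and for networks compatible with the braid arrangement [7]. Bakaev, Brunck, Hertrich, Stade and Yehudayoff [2] disproved the conjecture by decomposing a simplex, and Rueß et al. [12] found networks with two hidden layers for $n\le 12$. Recently, Brunck, Hertrich, Rueß, Stade and Yehudayoff [4] showed that two hidden layers suffice for every $n$. Zimmermann [16] gave a construction of width $2^{O(n\log n)}$.

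This leaves the question of whether polynomial size is possible. The best lower bound that we know of is due to Safran [13]: one of the two layers must have at least $(\frac18-o(1))n^2$ neurons. In this paper, we prove that a network (1) of fan-in at most $n^{2-\delta}$ computing $\mathrm{MAX}_n$ has width
$$K\ge n^{\delta^2(\log_2 n)/200}$$
for large $n$. To our knowledge, this is the first superpolynomial lower bound for $\mathrm{MAX}_n$ with two hidden layers and arbitrary real weights.

We have not been able to remove the hypothesis on the fan-in. It costs no expressive power, since fan-in $n$ is always enough (Remark 1). It is also satisfied by the networks found in [12], which have linear fan-in, and by the following approximation.

**Example 1:** The network $\sum_{a}\sigma\big(x_a-R\sum_{b\ne a}\sigma(x_b-x_a)\big)$, of the kind used in [14], has width $n$ and fan-in $n-1$. On $[0,1]^n$ it equals $\mathrm{MAX}_n$ wherever the two largest coordinates differ by at least $1/R$. Our bound therefore separates exact computation from arbitrarily good approximation in $L^2$.

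Our first step is to decompose by *hyperplane splits*, which Chatelain and Ramírez Alfonsín [5] study for matroid base polytopes. If a hyperplane splits a polytope $P$ into $P_1$ and $P_2$, then at every point the support functions satisfy
$$z^{h_P}+z^{h_{P_1\cap P_2}}=z^{h_{P_1}}+z^{h_{P_2}}, \tag{2}$$
where $z$ is a formal symbol. Identities of this type can be multiplied and then passed through $\sigma$, and they cut each neuron into pieces of a standard form. The second step resembles their proof that the base polytope of a binary matroid has no hyperplane split. One finds a vertex whose neighbours are all known, and then propagates by completing squares [5, Lemma 3]. We argue similarly with flags of subspaces in place of bases. The propagation produces a whole hypercube of flags, and this hypercube cannot be cancelled.

In Section 2 we recall the flag invariants of a piecewise linear function. In Section 3 we prove the lemma on hypercubes. In Section 4 we decompose neurons and treat networks in which each neuron has a small *core*. In Section 5 we reduce to that case and give two consequences for polytopes.

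## 2. FLAGS

Let $Y$ be an oriented real vector space of dimension $d$. A *flag* of $Y$ is a chain $\mathcal F=(F_1\subset\dots\subset F_d=Y)$ of subspaces with $\dim F_i=i$. An ordered basis $v_1,\dots,v_d$ *generates* $\mathcal F$ if $F_i=\langle v_1,\dots,v_i\rangle$ for all $i$.

A function $\gamma$ from $Y$ to a vector space is *conewise constant* if it is constant on each chamber of a finite arrangement of linear hyperplanes. Its values on the hyperplanes are ignored. We set
$$[\gamma](\mathcal F)=\mathrm{or}(v_1,\dots,v_d)\sum_{s\in\{\pm1\}^d}s_1\cdots s_d\;\gamma\Big(\sum_{i}s_i\varepsilon^i v_i\Big),$$
where the $v_i$ generate $\mathcal F$, the factor $\mathrm{or}=\pm1$ is their orientation, and $\varepsilon>0$ is small. At the displayed point, a nonzero linear form $a$ has the sign of $s_ia(v_i)$, where $i=\iota(a)$ is the least index with $a(v_i)\neq0$. Hence $[\gamma](\mathcal F)$ depends neither on $\varepsilon$ nor on the basis. For gradients of support functions, these are essentially the classical invariants of Hadwiger [9].

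**Proposition 1.** *Let $\gamma$ be conewise constant.*

*(i) If $\gamma$ is invariant under the translations along some line, then $[\gamma]=0$.*

*(ii) Let $\chi_C$ be the indicator function of a simplicial cone $C$. If an ordering of the generators of $C$ generates $\mathcal F$, then $[\chi_C](\mathcal F)$ is the orientation of this ordering. Otherwise it is $0$.*

*(iii) The function $[\gamma]$ has finite support. For $1\le i<d$, its values sum to zero over the flags that agree with a given flag except possibly in the $i$-th member.*

*(iv) If $\gamma=\nabla g$ with $g$ continuous, then the linear form $[\gamma](\mathcal F)$ vanishes on $F_{d-1}$.*

*Proof.* (i) Choose one of the $v_i$ on the line. Changing $s_i$ then changes only the sign of a summand.

(ii) Consider the $d$ linear forms defining $C$. If $\iota$ is not a bijection from these forms to $\{1,\dots,d\}$, then some $s_i$ has no effect on $\chi_C$, and the sum is zero. If it is a bijection, then each $F_i$ is annihilated by $d-i$ of the forms, so an ordering of the generators generates $\mathcal F$. With this basis, only $s=(1,\dots,1)$ contributes.

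(iii) After triangulating the chambers, this follows from (ii). Each cone contributes either nothing or two opposite values.

(iv) Two gradients that correspond to opposite values of $s_d$ agree on $F_{d-1}$, by continuity. □

Let $\mathcal E$ and $\mathcal G$ be flags of $Y_1$ and $Y_2$. A *shuffle* of them is a flag of $Y_1\oplus Y_2$ whose members have the form $E_i\oplus G_j$, where $E_0=G_0=0$. Part (ii) and bilinearity give the following.

**Corollary 1.** *Let $\gamma_1$ and $\gamma_2$ be conewise constant on $Y_1$ and $Y_2$, with $\gamma_1$ real valued. Then $[\gamma_1\gamma_2]$ is supported on shuffles. Its value on a shuffle of $\mathcal E$ and $\mathcal G$ is $\pm[\gamma_1](\mathcal E)\,[\gamma_2](\mathcal G)$, with a sign that depends only on the shuffle.*

## 3. HYPERCUBES

The *weight* of a vector of $\mathbb R^m$ is the number of its nonzero coordinates. We write $\mathbb R^B$ for the space of vectors supported on $B$. A *pattern* with *centre* $c$ is a set of vectors of the form $e_b+\tau e_c$ with $b\ne c$, at most two for each $b$.

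**Lemma 1.** *Let $\theta\ge16^{k+1}$. Let $X\subset\mathbb R^m$ be a subspace with $1\le\dim X\le k$ whose nonzero vectors all have weight greater than $16\theta$. Let $\mathcal T$ be a family of at most $2^\theta$ patterns. To each flag $\mathcal F$ of each complement $Z$ of $X$, assign a linear form $\lambda(\mathcal F)$ on $Z$. Suppose that the set $\mathcal S$ of flags with $\lambda(\mathcal F)\ne0$ is finite, and that every $\mathcal F=(F_1\subset\dots\subset F_d=Z)$ in $\mathcal S$ has the following properties.*

*(P1) For $1\le i<d$, the values of $\lambda$ sum to zero over the flags that agree with $\mathcal F$ except possibly in the $i$-th member.*

*(P2) The form $\lambda(\mathcal F)$ vanishes on $F_{d-k}$.*

*(P3) There are a pattern $T\in\mathcal T$ and a set $B$ of at most $\theta$ indices, containing the centre of $T$, such that $\mathcal F$ is generated by vectors of $T\cup\mathbb R^B$.*

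*(P4) Either each $F_i+X$ is spanned by $X$ and standard basis vectors, or there is a flag $\mathcal F'\ne\mathcal F$ in $\mathcal S$ with $F'_i+X=F_i+X$ for all $i$.*

*Then $\mathcal S=\emptyset$.*

*Proof.* Suppose that $\mathcal S\neq\emptyset$. By (P1), any member of a flag of $\mathcal S$ other than the last can be *exchanged* for a different subspace without leaving $\mathcal S$. We shall

$(i)$ choose a short initial segment of a flag with few continuations,

$(ii)$ describe the flags of $\mathcal S$ that extend it,

$(iii)$ find a hypercube among them, and

$(iv)$ show that the hypercube contradicts (P4).

$(i)$ Let $W_1\subset\dots\subset W_j=W$ be an initial segment of a flag of $\mathcal S$, and let $D$ be the union of the supports of the vectors of $W$. A *successor* is a subspace $W+\mathbb Rp$ that continues this segment in some flag of $\mathcal S$. Its *new support* is $\mathrm{supp}(p)\setminus D$. A pattern *predicts* a successor if the new support is a single index $b$, and $p$ can be taken to be a vector $e_b+\tau e_c$ of the pattern.

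We build the segment from $W=0$ by a multiplicative weights rule, as in [11]. Each pattern starts with mass $1$. We perform the following steps for as long as one of them is possible.

Step 1) Append a successor whose new support is not a single index.

Step 2) Append a successor whose new support is a single index, and such that the patterns failing to predict it carry at least a quarter of the total mass. Halve the masses of these patterns.

When the process stops, take a flag of $\mathcal S$ that extends the segment. Take $T$, $B$ and a generating basis for it as in (P3), and let $c$ be the centre of $T$. At most $\theta$ of the basis vectors lie outside $T$. A Step 2 made with a vector of $T$ is predicted by $T$ unless its new support is $\{c\}$, and this happens at most once. So $T$ has final mass at least $2^{-\theta-1}$. Each Step 2 multiplies the total mass by at most $7/8<2^{-1/6}$. Therefore there were at most $6(2\theta+1)$ such steps.

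An index outside $B$ enters $D$ either in a Step 2 or together with $c$, and the latter happens at most once. Hence
$$\dim W\le|D|\le\theta+1+6(2\theta+1)\le14\theta. \tag{3}$$
Since $d\ge m-k>16\theta-k$, we have $d-\dim W>k$.

We now fix this segment. Every successor is given by a vector $p_b\in e_b+\mathbb R^D$ with $b\notin D$, which is unique modulo $W$. We also call this vector a successor, and we call $b$ its *index*. Every successor is predicted by patterns carrying more than three quarters of the mass, so any four successors are predicted by a common pattern. Thus there are at most two successors of each index. Moreover, there is $t\in\mathbb R^D$ such that any two successors of the same index differ, modulo $W$, by a multiple of $t$.

$(ii)$ Let $\mathcal S'$ be the set of flags of $\mathcal S$ that extend the segment. We claim that

$(*)$ for $\mathcal F\in\mathcal S'$ and $i>j$, the subspace $F_i$ is spanned by $W$ and successors.

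Let $H$ be a hyperplane of $F_i$ containing $W$, and let $l$ be the largest index with $F_l\subseteq H$. If $l>j$, we exchange $F_l=F_{l+1}\cap H$. The new member is not contained in $H$, so $l$ decreases. By repeating this we find a successor in $F_i$ that is not in $H$, which proves $(*)$.

Consequently each $F_i$ with $i\ge j$ has one of the forms
$$W\oplus\langle p_b:b\in J\rangle\qquad\text{or}\qquad W\oplus\langle p_b:b\in J\rangle\oplus\mathbb Rt,$$
with one successor for each $b$ in some *index set* $J$. We call it *thin* in the first case and *thick* in the second. A thick subspace contains every successor with index in $J$, so it is determined by $J$. A subspace of the above form inside a given thin subspace is also determined by its index set.

So, if $F_{i-1}$ and $F_{i+1}$ are both thin or both thick, then there are just two candidates for $F_i$. The four subspaces form a square, and by (P1) both candidates occur, with opposite values of $\lambda$. Completing squares repeatedly, we obtain:

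$(**)$ between two members of the same kind, the indices can be added in any order. The resulting flag is in $\mathcal S'$, and $\lambda$ changes at most by a sign.

Let $F$ be the first thick member of $\mathcal F\in\mathcal S'$, or $F=W$ if there is none. Suppose that $F$ has codimension greater than $k$ in $Z=F_d$. By $(**)$, the member following $F$ can be taken to be $F+\mathbb Rp_b$ for any successor $p_b\in Z\setminus F$. By (P2), $\lambda(\mathcal F)$ vanishes on all these subspaces. They span $Z$, which is a contradiction. Since $d-\dim W>k$, we conclude that every flag of $\mathcal S'$ ends with a thick subspace, and that its first thick member has codimension at most $k$.

$(iii)$ Choose a flag of $\mathcal S'$ whose first thick member $F$ has the least possible dimension. Let $Z$ be its last member, and let $J\subseteq I$ be the index sets of $F$ and $Z$. Then $|I\setminus J|\le k$. The member $G$ preceding $F$ is thin, with index set $J$.

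Let $b\in J$. By $(**)$ we may suppose that $b$ is the last index added in $G$. We then exchange $G$. The new member is thin, by the choice of $F$. It is therefore obtained from $G$ by replacing $p_b$ with a second successor of index $b$. The same argument applies to the new flag and to any index of $J$. Hence each $b\in J$ has two successors $p_b^0$ and $p_b^1$, and for every vertex $s$ of the hypercube $\{0,1\}^J$ the subspace
$$G^s=W\oplus\langle p_b^{s_b}:b\in J\rangle$$
belongs to a flag of $\mathcal S'$ ending with $Z$.

Fix $b_1\in J$. By $(**)$, we may suppose that $b_1$ is the first index added to $W$ in each of these flags. If the first thick member of such a flag is not $Z$, we exchange it. The new member is thin, because only one thick subspace of that dimension contains the preceding member. By repeating this we obtain, for each $s$, a flag $\mathcal F^s\in\mathcal S'$ ending with $Z$, whose hyperplane $H^s=F^s_{d-1}$ is thin and contains $G^s$.

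$(iv)$ Suppose that the first alternative of (P4) holds for $\mathcal F^s$. By (3) and the hypothesis on $X$, a standard basis vector in $F^s_{j+1}+X$ lies in $F^s_{j+1}$. So $F^s_{j+1}$ is a coordinate subspace, and it equals $W+\mathbb Re_{b_1}$. This is possible for at most one value of $s_{b_1}$. Therefore the second alternative holds for at least half of the vertices $s$.

Take such an $s$, and let $\mathcal F'$ be the flag given by (P4). By (P3), $\mathcal F'$ is generated by vectors of weight at most $\theta$. By (3), such a vector in $W_i+X$ lies in $W_i$. Hence $\mathcal F'\in\mathcal S'$. If $F'_{d-1}\subseteq Z$, then $F'_{d-1}=Z\cap(H^s+X)=H^s$. Since $F'_d$ is thick, this gives $F'_d=Z$ and then $\mathcal F'=\mathcal F^s$, which is excluded. So $F'_{d-1}\not\subseteq Z$, and by $(*)$ there is a successor $p\notin Z$ with
$$p\in H^s+X. \tag{4}$$

The index of $p$ is not in $D\cup I$. There are at most $k$ indices outside $D\cup I$, because $Z\subseteq\mathbb R^{D\cup I}$. This leaves at most $2k$ choices for $p$. There are also at most $2^k$ choices for the successors in $H^s$ with indices in $I\setminus J$. Fix both choices.

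Write $p=q+v$ with $q\in X\setminus\{0\}$ and $v\in Z$. Then (4) says that $v\in H^s$. For $b\in J$ we have $v_b=-q_b$, so at least $16\theta-14\theta-2k\ge\theta$ of these coordinates are nonzero. Write $p_b^1\equiv p_b^0+\beta_bt$ modulo $W$, where $\beta_b\ne0$. The condition $v\in H^s$ becomes an equation
$$\sum_{b\in J}v_b\beta_b\,s_b=\text{constant}.$$
By a theorem of Erdős [6], a linear equation with $N$ nonzero coefficients holds on at most a fraction $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$ of the hypercube. Hence $\frac12\le2k\,2^k\theta^{-1/2}$, which contradicts $\theta\ge16^{k+1}$. □

## 4. DECOMPOSITION

Let $\mathbf 1=(1,\dots,1)\in\mathbb R^m$ and $Y=\mathbb R^m/\mathbb R\mathbf 1$. A one-layer function is *balanced* if $a_0,\dots,a_\varphi$ are linear forms vanishing at $\mathbf 1$. A *core* of such a function is a set $A$ of indices such that each input has at most one nonzero coefficient outside $A$.

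The functions in this section are linear on the chambers of an arrangement of hyperplanes containing $\mathbb R\mathbf 1$, and they need not be continuous. Their gradients are conewise constant functions on $Y$. We write $g\equiv g'$ if $[\nabla g]=[\nabla g']$. The aim of the section is the following bound.

**Theorem 1.** *Let $f_1,\dots,f_K$ be balanced one-layer functions on $\mathbb R^m$, each with at most $\varphi$ inputs and with a core of size $k\ge2$. If $\mathrm{MAX}_m\equiv\sum_jc_j\sigma(f_j)$, then*
$$m<17^k\big(16^{k+1}+\log_2K+(3k+1)\log_2(\varphi+m)\big).$$

We begin by cutting each $\sigma(f_j)$ into standard pieces. Let $\mathbb R^m=U\oplus\mathbb R^L$, where $U$ has basis $\mathbf 1,q_1,\dots,q_{k-1}$, and let $Q=\mathbb R\mathbf 1+\mathrm{cone}(q_1,\dots,q_{k-1})$. An *atom* is a function
$$u+y\longmapsto\chi_Q(u)\,g(y),\qquad g(y)=\sigma\Big(y_c+\sum_{b\in L\setminus\{c\}}\rho_b(y_b)\Big),\qquad u\in U,\ y\in\mathbb R^L.$$
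Here $c\in L$, and $\rho_b(t)$ equals $\tau_b^+t$ for $t\ge0$ and $\tau_b^-t$ for $t\le0$. The pair $(U,g)$ is the *shape* of the atom, and the vectors $e_b-\tau_b^\pm e_c$ are its *leaf vectors*. The support of $g$ is a union of simplicial cones on which $g$ is linear. Each of them is generated, up to signs, by $e_c$ and one leaf vector for each $b$.

**Lemma 2.** *Let $f$ be balanced, with at most $\varphi$ inputs and a core of size $k\le m-2$. There is a finite set $\Sigma$ of shapes with the following properties.*

*(a) The function $\sigma(f)$ is congruent to a linear combination of atoms with shapes in $\Sigma$.*

*(b) For every subspace $X$ there is a family of at most $(\varphi+m)^{3k+1}$ patterns such that the following holds. Whenever $(U,g)\in\Sigma$ and $U=X+P$ for a subspace $P\subseteq\mathbb R^B$, one of these patterns has centre $c$ and contains the leaf vectors of $g$ for all $b\notin B$.*

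*Proof.* (a) Let $A$ be the core and $L$ its complement, and write $x_A$ for the projection of $x$ to $\mathbb R^A$. We have $f=\psi(x_A)+\sum_{b\in L}\psi_b(x_b,x_A)$. Here $\psi_b$ is a linear combination of $x_b$ and of functions $\sigma(x_b-\ell(x_A))$, the latter with nonzero coefficients and with distinct linear forms $\ell$ satisfying $\ell(\mathbf 1_A)=1$. We call these forms the *breakpoints* of $\psi_b$.

The inputs supported on $A$ and the differences of breakpoints define at most $\varphi^2$ hyperplanes in $\mathbb R^A$. They give at most $(\varphi+m)^{2k}$ chambers. We treat one chamber $R$ at a time, multiplying all functions by $\chi_R(x_A)$.

We use pointwise identities of type (2) in the group algebra of $\mathbb R$, whose basis elements we write as $z^\alpha$. To products of these identities we apply the linear map $z^\alpha\mapsto\sigma(\alpha)$.

On $R$ the function $\psi$ is linear. If $\psi_b$ is not linear, let $\ell_1<\dots<\ell_N$ be its breakpoints and $\mu_0,\dots,\mu_N$ its linear pieces. Let $\psi_{b,i}$ equal $\mu_{i-1}$ for $x_b\le\ell_i$ and $\mu_i$ for $x_b\ge\ell_i$. Then
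$$z^{\psi_b}=\sum_{i=1}^{N}z^{\psi_{b,i}}-\sum_{i=1}^{N-1}z^{\mu_i}.$$
It follows that $\chi_R\,\sigma(f)$ is a signed sum of terms
$$\chi_R\;\sigma\Big(v(x_A)+\sum_{b\in L}\eta_b(y_b)\Big),\qquad y_b=x_b-\ell_b(x_A), \tag{5}$$
where $v$ is linear, $v(\mathbf 1_A)=0$, and each $\eta_b$ is linear on both half-lines. If $\eta_b$ is not linear, then $\ell_b$ is a breakpoint of $\psi_b$, and the slopes $w_b^\pm$ of $\eta_b$ are those of $\psi_b$ on the two sides of $\ell_b$. If $\eta_b$ is linear, then its slope is a slope of $\psi_b$, and we take for $\ell_b$ any coordinate of $x_A$.

Case 1) No $\eta_b$ is linear. Split $R$ into at most two parts, on each of which $v\ge0$ or $v\le0$, and consider one part. We have
$$z^{\eta_b(y)}=z^{w_b^+\sigma(y)}+z^{-w_b^-\sigma(-y)}-1\qquad\text{and}\qquad z^{w\sigma(y)}+z^{-w\sigma(-y)}=z^{wy}+1.$$
So $z^{\eta_b}=\Pi_b+\Lambda_b$, where $\Lambda_b$ is a combination of terms $z^{wy_b}$ with $w\in\{0,w_b^+,w_b^-\}$, and all the exponents in $\Pi_b$ are functions of $y_b$ with the same weak sign as $v$. On an exponent of $z^v\prod_b\Pi_b$, the function $\sigma$ acts as zero or as the identity. The result is a sum of functions, each invariant along some $e_b$ with $b\in L$. By Proposition 1(i) it is congruent to $0$. Expanding $\prod_b\Pi_b=\prod_b(z^{\eta_b}-\Lambda_b)$, we see that our term is congruent to a combination of terms of the form (5) in which some of the $\eta_b$ are replaced by linear functions. These terms fall under the next two cases.

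Case 2) Two of the $\eta_b$ are linear, or one of them is zero. The term is invariant along a nonzero vector of $\mathbb R^L$, so it is congruent to $0$.

Case 3) Exactly one function $\eta_c$ is linear, and its slope $w$ is not zero. Replace $y_c$ by $y_c+v/w$, and let $U$ be the subspace on which all the $y_b$ vanish. Then $\mathbf 1\in U$ and $\mathbb R^m=U\oplus\mathbb R^L$. Put $\rho_b=\eta_b/w$. The term is congruent to $|w|\,g(y)$ times the indicator function of a cone in $U$. (For $w<0$, use $\sigma(-\alpha)=\sigma(\alpha)-\alpha$ and discard the additive part as in Case 1.) Triangulating this cone modulo $\mathbf 1$ gives atoms.

We let $\Sigma$ be the set of shapes that arise in Case 3.

(b) Let $(U,g)$, $P$ and $B$ be as in the statement. For $b\in L\setminus(B\cup\{c\})$ we have $x_b=\ell_b(x_A)$ on $U$, so $\ell_b$ vanishes on the projection $P_A$. Let $V\subseteq\mathbb R^A$ be the common kernel of these forms $\ell_b$. It is cut out by at most $k$ breakpoints, so there are at most $(\varphi+1)^k$ possibilities for it.

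Since $X_A+V\supseteq U_A=\mathbb R^A$, each of these forms is determined by $X$ and $V$: it vanishes on $V$, and $\ell_b(x_A)=x_b$ for $x\in X$. The chamber $R$ then determines the slopes $w_b^\pm$, and there are at most $\varphi+m$ possibilities for the pair $(c,w)$.

To each choice of $(R,V,c,w)$ with $X_A+V=\mathbb R^A$ we associate one pattern. It consists of the vectors $e_b-(w_b^\pm/w)e_c$, for all $b\in L\setminus\{c\}$ such that $\psi_b$ has a breakpoint satisfying the two conditions above. There are at most $(\varphi+m)^{3k+1}$ choices. □

*Proof of Theorem 1.* Let $\theta$ be the quantity in parentheses, and suppose that $m\ge17^k\theta$. For $0\le r\le k-1$ put $\theta_r=17^{k-1-r}\theta$, so that $m>16\theta_r$.

By an *$r$-atom* we mean an atom whose shape is given by Lemma 2 for some $f_j$, and whose vectors $q_{r+1},\dots,q_{k-1},e_c$ all lie in $\mathbb R^B$ for a set $B$ with $|B|\le\theta_r$. To such an atom we attach the complementary subspaces
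$$X=\langle\mathbf 1,q_1,\dots,q_r\rangle\qquad\text{and}\qquad Z=P\oplus\mathbb R^L,\quad\text{where }P=\langle q_{r+1},\dots,q_{k-1}\rangle.$$
The atom is a product $\chi_{Q'}\,h$. Here $Q'$ is the cone generated by $q_1,\dots,q_r$ in $X/\mathbb R\mathbf 1$, and $h=\chi_{\mathrm{cone}(q_{r+1},\dots,q_{k-1})}\,g$ is a function on $Z$. We call $X$, and the atom, *heavy* if all nonzero vectors of $X$ have weight greater than $16\theta_r$. We shall show that

$(i)$ if $\mathrm{MAX}_m$ is congruent to a combination of $r$-atoms, then the heavy atoms can be deleted from this combination, and

$(ii)$ for $r\ge1$, an $r$-atom that is not heavy is congruent to a combination of $(r-1)$-atoms.

This will suffice. By Lemma 2, $\mathrm{MAX}_m$ is congruent to a combination of $(k-1)$-atoms, and hence to a combination of $0$-atoms. All $0$-atoms are heavy, so $\mathrm{MAX}_m\equiv0$. On the other hand, the cone of $Y$ on which $\mathrm{MAX}_m=x_a$ is generated by the vectors $-e_b$ with $b\ne a$. By Proposition 1(ii), the value of $[\nabla\mathrm{MAX}_m]$ on the flag generated by $e_1,\dots,e_{m-1}$ is $\pm x_{m-1}\pm x_m\ne0$, which is a contradiction.

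$(i)$ Fix a heavy subspace $X$ that occurs, and a flag $\mathcal E$ of $X/\mathbb R\mathbf 1$. For a flag $\mathcal F$ of a complement $Z$ of $X$, put
$$\lambda(\mathcal F)=\sum\kappa\,[\chi_{Q'}](\mathcal E)\,[\nabla h](\mathcal F).$$
The sum runs over the atoms of the combination whose attached subspaces are $X$ and $Z$, and $\kappa$ denotes the coefficient of the atom. For $r=0$ the factor $[\chi_{Q'}](\mathcal E)$ is $1$. We check the hypotheses of Lemma 1, with $\theta_r$ in place of $\theta$.

Property (P1) is Proposition 1(iii).

For (P2), a flag in the support of $[\nabla h]$ is a shuffle of a flag of $P$ and a flag $\mathcal G$ of $\mathbb R^L$. By Corollary 1 and Proposition 1(iv), its value vanishes on $P\oplus G_{|L|-1}$. This subspace contains $F_{d-k}$, because $d-k\le|L|-1$.

For (P3), take the patterns of Lemma 2(b) for all the $f_j$. There are at most $K(\varphi+m)^{3k+1}\le2^{\theta_r}$ of them. By Proposition 1(ii), a flag in the support of $[\nabla h]$ is generated by $q_{r+1},\dots,q_{k-1}$, $e_c$ and leaf vectors, in some order. Each of these vectors lies in $\mathbb R^B$ or in the pattern given by Lemma 2(b).

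For (P4), let $\widehat{\mathcal F}$ be the flag of $Y$ consisting of $\mathcal E$ followed by the images of the subspaces $F_i+X$. If an $r$-atom contributes at $\widehat{\mathcal F}$, then $X/\mathbb R\mathbf 1$ is spanned by $r$ generators of one of its cones. The generators other than $q_1,\dots,q_r$ have weight at most $\theta_r$, so they are not in $X$. Thus $X$ is the subspace attached to that atom. By Corollary 1, $[\nabla\mathrm{MAX}_m](\widehat{\mathcal F})$ is therefore a signed sum of the forms $\lambda(\mathcal F')$, extended by zero on $X$, over the flags $\mathcal F'$ with $F'_i+X=F_i+X$ for all $i$. This sum is zero unless all members of $\widehat{\mathcal F}$ are spanned by images of standard basis vectors. This gives (P4).

By Lemma 1, $\lambda=0$ for every $\mathcal E$. By Corollary 1, applied to $Y=(X/\mathbb R\mathbf 1)\oplus Z$, the part of the combination attached to $X$ and $Z$ is congruent to $0$. This proves $(i)$.

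$(ii)$ We use a signed decomposition of the cone $Q$, as in Barvinok's algorithm [3]. Let $p\in X$ be a nonzero vector of weight at most $16\theta_r$. Since $m>16\theta_r$, it is not a multiple of $\mathbf 1$. So, modulo $\mathbf 1$, we have $p=\sum_{i\le r}\alpha_iq_i$ with the $\alpha_i$ not all zero.

Replacing $q_i$ by $-q_i$ changes an atom to one congruent to its negative, because their sum is invariant along $q_i$. We may therefore suppose that all $\alpha_i\ge0$. Then $Q$ is decomposed into the cones obtained by replacing one $q_i$ having $\alpha_i>0$ with $p$. The shape does not change. After renumbering the generators and adding $\mathrm{supp}(p)$ to $B$, the resulting atoms are $(r-1)$-atoms, since $\theta_r+16\theta_r=\theta_{r-1}$. □

## 5. THE MAXIMUM

We now come to our main result.

**Theorem 2.** *Let $0<\delta\le1$, and let $n$ be sufficiently large in terms of $\delta$. Suppose that a network (1) of fan-in at most $n^{2-\delta}$ agrees with $\mathrm{MAX}_n$ on a neighbourhood of some point of $\mathbb R\mathbf 1$. Then its width is at least $n^{\delta^2(\log_2n)/200}$.*

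Restriction to a subset of the variables was used in [13, 14] to remove the first layer altogether. We use it only to make the cores small.

**Lemma 3.** *Let $m=\lfloor n^{\delta/4}\rfloor$, let $k$ be even with $2\le k\le m$, and let $K<n^{\delta k/4}$. Consider $K$ families, each of at most $n^{2-\delta}$ linear forms on $\mathbb R^n$. Then there is an $m$-set $S$ of indices with the following property. For each family there is a $k$-set $A\subseteq S$ such that every form of the family that is supported on $S$ has at most one nonzero coefficient outside $A$.*

*Proof.* Choose $S$ uniformly at random, and fix a family. Start with $A=\emptyset$. As long as some form supported on $S$ has at least two nonzero coefficients outside $A$, add its support to $A$. If this stops with $|A|<k$, we enlarge $A$ to a $k$-subset of $S$. Otherwise, there are at most $k/2$ forms whose supports lie in $S$ and cover at least $k$ indices. The probability of this is at most
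$$n^{(2-\delta)k/2}(m/n)^k\le n^{-\delta k/4}.$$
A union bound over the families completes the proof. □

*Proof of Theorem 2.* The *localization* of a piecewise linear function $f$ at $p$ is
$$f_p(x)=\lim_{\varepsilon\to0^+}\frac{f(p+\varepsilon x)-f(p)}{\varepsilon}.$$
The localization of $\sigma(f)$ is $f_p$, $\sigma(f_p)$ or $0$, according as $f(p)$ is positive, zero or negative. Thus localizing a network increases neither its width nor its fan-in. Only the inputs and the functions $f_j$ that vanish at $p$ remain under a $\sigma$.

Localizing at the given point, we obtain a network without constant terms that computes $\mathrm{MAX}_n$ on $\mathbb R^n$. Localizing again at $\mathbf 1$, we may suppose that $f_1,\dots,f_K$ are balanced, and that the inputs of $f_0$ vanish at $\mathbf 1$.

Let $k=2\lfloor\delta(\log_2n)/80\rfloor$, and suppose that $K<n^{\delta k/4}$. Apply Lemma 3 to the inputs of $f_1,\dots,f_K$, and localize successively at the points $-e_i$ with $i\notin S$. The result is a network that computes $\mathrm{MAX}_m$ on $\mathbb R^S$. Each remaining $f_j$ with $j\ge1$ is balanced and keeps only those of its inputs that are supported on $S$. It therefore has a core of size $k$. By Proposition 1(i) we have $f_0\equiv0$. Theorem 1 now gives
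$$\lfloor n^{\delta/4}\rfloor<17^k\big(16^{k+1}+O(\log^2n)\big)=O\big(n^{0.21\delta}\log^2n\big),$$
which is false for large $n$. Hence $K\ge n^{\delta k/4}\ge n^{\delta^2(\log_2n)/200}$. □

**Remark 1.** *Networks of fan-in at most $n$ that compute $\mathrm{MAX}_n$ do exist.* Take the network of [4] and localize it at $0$. Suppose that the inputs of some $f_j$ are linearly dependent. Using $\sigma(-a)=\sigma(a)-a$, we may assume that $\sum_{i\in I}\alpha_ia_i=0$ with all $\alpha_i>0$. At each point one of these $a_i$ is at most $0$, so $\prod_{i\in I}(z^{w_i\sigma(a_i)}-1)=0$. This expresses $\sigma(f_j)$ by neurons with fewer inputs, and we repeat.

The same bound holds for linear optimization over matroids.

**Corollary 2.** *Let $M$ be a matroid with a circuit or a cocircuit of size $n$, where $\delta$ and $n$ are as in Theorem 2. A network (1) of fan-in at most $n^{2-\delta}$ that computes the maximum weight of a base of $M$ has width at least $n^{\delta^2(\log_2n)/200}$.*

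*Proof.* Let $C$ be a cocircuit, and give weight $1$ to the elements outside $C$. When the weights on $C$ are near $0$, the optimum is a constant plus their maximum, so Theorem 2 applies. The case of a circuit follows by duality. □

As in [5], a *decomposition* of a polytope is a covering by polytopes of the same dimension, any two of which meet in a common face, possibly empty. The network of [2] for five numbers comes from a decomposition of $\Delta_5$ into four pieces, each the convex hull of two parallelotopes.

**Corollary 3.** *For large $n$, a decomposition of $\Delta_n$ into convex hulls of two parallelotopes, of any dimensions, has at least $n^{(\log_2n)/800}$ pieces.*

*Proof.* Take $\delta=1/2$ and $k$ as in the proof of Theorem 2, and suppose that there are fewer than $n^{\delta k/4}$ pieces. The two parallelotopes of a piece have at most $2n\le n^{3/2}$ edge directions. Regard these as linear forms, and let $S$ be given by Lemma 3.

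The face $\Delta_S=\mathrm{conv}\{e_i:i\in S\}$ is decomposed by its distinct full-dimensional intersections with the pieces. Each of them is the convex hull of at most two parallelotopes $P,P'$, which are faces of the original ones. By inclusion–exclusion for support functions (see [2]), $h_{\Delta_S}$ is the sum of their support functions plus a signed sum of support functions of polytopes of smaller dimension. The latter are congruent to $0$ by Proposition 1(i), and so is $h_P$. Moreover,
$$h_{\mathrm{conv}(P\cup P')}=h_P+\sigma(h_{P'}-h_P),$$
and $h_{P'}-h_P$ is balanced with a core of size $k$. Theorem 1 gives the same contradiction as before. □

Subquadratic fan-in is needed only in Lemma 3. Without it, restriction to a face does not always produce small cores. For instance, the function $\sum_{b,b'}\sigma(x_b+x_{b'}-2x_a)$ keeps the same form on every face containing $e_a$. We expect that the conclusion holds nevertheless.

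**Conjecture 1.** *Every network with two hidden layers that computes $\mathrm{MAX}_n$ has a superpolynomial number of neurons, whatever its fan-in.*
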